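\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}
\newcommand{\qed}{\hfill\mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Explicit Mixing Rates for Nonuniformly Hyperbolic Transformations}
\author{Claude}
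\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a mixing Young tower with an arbitrary integrable return time, we bound the rate of mixing from above and below at every time $n$, with constants that depend only on the expansion and distortion of the induced map. The return time enters through its integrated tail $r(n)$ and one number $T$, read off from its characteristic function.

For regular tails the rate is $r(n)+e^{-n/T}$, up to constant factors in size and in time. For arbitrary tails we determine the logarithm of the rate up to a further logarithm, and an example shows that this loss does occur.

The upper bounds extend to nonuniformly hyperbolic transformations.
\end{abstract}

\section{Introduction}

Many nonuniformly expanding and nonuniformly hyperbolic systems are modelled by Young towers~\cite{Young98,Young99}, and their correlations decay at a rate governed by the return time $\tau$. For a fixed tower, the asymptotic theory is well developed. Sarig~\cite{Sarig} and Gou\"ezel~\cite{Gouezel} showed that Young's polynomial rates are optimal. Gou\"ezel~\cite{GouezelPhD} obtained the rate $\sum_{j>n}b_j$ when the tails of $\tau$ are $O(b_n)$ for a so-called convolutive sequence, which includes the stretched exponential case. Melbourne \& Terhesiu~\cite{MT} treat general return times by truncation. In these results the constants depend on the tower in an unspecified way.

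For families of maps, the constants matter. Korepanov, Kosloff \& Melbourne~\cite[Theorems~2.7 and~2.10]{KKM} proved by coupling that tails $C_\tau n^{-\beta}$ and $C_\tau e^{-An^\gamma}$ give the rates $Cn^{-(\beta-1)}$ and $Ce^{-Bn^\gamma}$. Their constants are controlled by the induced map, the tail bound, and finitely many coprime values $I_k$ that $\tau$ takes with probability at least $\delta$. The method has since been adapted to nonstationary dynamics~\cite{KL,LT}. However, the estimates in~\cite{KKM} cover only these two families of tails, they lose the exponent ($B<A$), and they give no information before a time of order $\delta^{-\max I_k^2}$.

In this paper, we find how the rate of mixing actually depends on the return time. We prove an upper bound with explicit constants for every integrable $\tau$ (Theorem~\ref{thm-NUE}), and lower bounds showing that it is sharp, or nearly so, for each individual tower (Theorem~\ref{thm-two}). In the setting of~\cite{KKM}, this gives uniform estimates with the optimal exponent $B=A$ when $\gamma<1$. It also replaces the waiting time $\delta^{-\max I_k^2}$ by $N^3/\delta$, where $N$ bounds the $I_k$ and a quantile of the height in the tower. The latter order is best possible.

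\begin{rmk}
For renewal sequences with exponential tails and an atom at $1$, computable rates are due to Meyn \& Tweedie~\cite{MeynTweedie}, Baxendale~\cite{Baxendale} and Bednorz~\cite{Bednorz}. They too are based on lower bounds for one minus the generating function of the return time. Those results are upper bounds over a class of laws, whereas Theorem~\ref{thm-two} concerns each law separately.
\end{rmk}

\begin{rmk}
Several ingredients come from earlier work. The invariant cone is taken from~\cite{KKM}. The regeneration in Subsection~\ref{sec-regen} is a form of Nummelin splitting~\cite{Nummelin}, developed for towers by Zweim\"uller~\cite{Zweimuller} and Korepanov~\cite{Korepanov}. Lemma~\ref{lem-local} is modelled on the cutoff proofs of the quantitative Gearhart--Pr\"uss theorem~\cite{HS,Wei} and on Sj\"ostrand's commutator proof of Wiener's lemma~\cite{Sjostrand}. The truncations in Subsection~\ref{sec-tails} are of Fuk--Nagaev type~\cite{Nagaev}, and Lemma~\ref{lem-circles} starts from a classical inequality for polynomials without zeros in a disk, cf.~\cite{Lax}.
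\end{rmk}

Section~\ref{sec-statement} contains the statements. Upper and lower bounds for nonuniformly expanding maps are proved in Sections~\ref{sec-upper} and~\ref{sec-lower}, and the hyperbolic case is treated in Section~\ref{sec-NUH}.

\section{Statement of the main results}
\label{sec-statement}

\subsection{Uniformly expanding maps}

Let $F:Y\to Y$ preserve a probability measure $\mu$. Let $\alpha$ be an at most countable generating partition whose elements are mapped bijectively and nonsingularly onto $Y$. The separation time $s(y,y')$ is the least $n\ge0$ for which $F^ny$ and $F^ny'$ lie in different elements of $\alpha$. We assume that for some $\theta\in(0,1)$ and $K\ge1$, the inverse Jacobian $\zeta=d\mu/d\mu\circ F$ satisfies
\begin{equation}\label{eq-dist}
|\log\zeta(y)-\log\zeta(y')|\le K\theta^{s(Fy,Fy')}\quad\text{whenever } s(y,y')\ge1.
\end{equation}
Let $P$ be the transfer operator of $F$, and set
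\[
R=2K/(1-\theta),\qquad \xi=\tfrac12e^{-R}(1-\theta).
\]
Throughout, \emph{$C$ and $c$ denote positive constants that depend only on $\theta$ and $K$}. Their values may change from line to line.

\begin{rmk}
In~\cite{KKM}, $F$ expands a metric $d$ by a factor $\lambda$, observables are $\eta$-H\"older, and the reference measure $m$ need not be invariant. Our upper bounds cover that setting. Indeed $d^\eta\le\theta^s$ with $\theta=\lambda^{-\eta}$. By~\cite[Propositions~2.3 and~2.5]{KKM}, there is an invariant $\mu$ satisfying~\eqref{eq-dist} with $\log(d\mu/dm)$ bounded and H\"older, all constants depending only on $\lambda$, $\eta$ and the distortion constant of $m$. The transfer operators for $m$ and $\mu$ on the tower are conjugate by multiplication by $d\mu/dm$.
\end{rmk}

\subsection{Nonuniformly expanding maps}

Let $\tau:Y\to\Z^+$ be constant on elements of $\alpha$, with $\bar\tau=\int\tau\,d\mu<\infty$ and $\gcd\{\tau(a):a\in\alpha\}=1$. On the tower $\Delta=\{(y,\ell):0\le\ell<\tau(y)\}$, the map $f$ raises $\ell$ by one, except that $f(y,\tau(y)-1)=(Fy,0)$. It preserves $\mu_\Delta=(\mu\times\text{counting})/\bar\tau$. Let $L$ be its transfer operator and $\Delta_0=Y\times\{0\}$. Extend $s$ to each level of $\Delta$, put $s=0$ for points on different levels, and define
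\[
\|\phi\|_\theta=|\phi|_\infty+\sup_{p\ne p'}\frac{|\phi(p)-\phi(p')|}{\theta^{s(p,p')}}.
\]
The \emph{rate of mixing} is
\[
D(n)=\sup\Bigl\{\int_\Delta|L^n\phi|\,d\mu_\Delta:\ \phi:\Delta\to\R,\ \|\phi\|_\theta\le1,\ \int_\Delta\phi\,d\mu_\Delta=0\Bigr\}.
\]

We use two features of the law of $\tau$. First, let $X$ be the level of a $\mu_\Delta$-random point, so $\bP(X=j)=\mu(\tau>j)/\bar\tau$. Its tail is
\[
r(x)=\bP(X>x)=\bar\tau^{-1}\sum_{j>x}\mu(\tau>j),\qquad x\ge0.
\]
Second, let $\chi(u)=\int e^{iu\tau}\,d\mu$. The \emph{relaxation time} $T$ is the least positive integer such that
\begin{equation}\label{eq-T}
|1-\chi(u)|\ge\tfrac12\bar\tau\min\{|u|,1/T\}\quad\text{for all }|u|\le\pi.
\end{equation}
Since $1-\chi(u)=\bar\tau(1-e^{iu})\bE e^{iuX}$,
\begin{equation}\label{eq-low}
|\bE e^{iuX}|\ge\tfrac45,\ |u|\le\pi\quad\Longrightarrow\quad|1-\chi(u)|\ge\tfrac12\bar\tau|u|.
\end{equation}
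Together with aperiodicity, this shows that $T<\infty$. Taking $u=\pi$ gives $\bar\tau\le4T$.

\paragraph{Arbitrary tails}
Let $X_1,X_2,\dots$ be independent copies of $X$. Let $G\ge1$ be independent of them, with $\bP(G>k)=(1+\varrho)^{-k}$ where $\varrho=10^{-7}\xi^9$. Define
\[
H=\sum_{i=1}^G(T+X_i).
\]

\begin{thm}\label{thm-NUE}
$D(n)\le8\,\bP(H\ge n)$ for all $n\ge0$.
\end{thm}

To compare this with lower bounds, set
\[
\Lambda(x)=\min\Bigl\{\frac xT,\ \min_{1\le j\le x}\frac xj\log\frac e{r(j)}\Bigr\},\qquad x>0.
\]
For $B\ge1$, call $r$ \emph{$B$-regular} if $r(j)\le e\,r(n)^{j/(Bn)}$ for all integers $1\le j\le n$. If $r$ is comparable to a positive log-convex sequence, then it is $B$-regular with $B$ depending only on the constant of comparison. This includes tails of exactly polynomial, stretched exponential or exponential order.

\begin{thm}\label{thm-two}
For all $n\ge1$:
\begin{itemize}
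\item[(a)] $\frac18r(n)\le D(n)\le Ce^{-\Lambda(cn)}\le Ce^{-c\Lambda(n)}$.
\item[(b)] $D(n)\ge c\,r(0)\exp\{-C\Lambda(n)\log(2+\Lambda(n))\}$.
\item[(c)] If $r$ is $B$-regular, then
\[
c\bigl(r(n)+r(0)e^{-CBn/T}\bigr)\le D(n)\le C\bigl(r(cn/B)+e^{-cn/T}\bigr).
\]
\end{itemize}
\end{thm}

The factor $r(0)=1-1/\bar\tau$ matters only when $\tau=1$ with probability close to one. If $T\ge2$, then $r(0)>\frac1{10}$ by~\eqref{eq-low}, so (b) gives $D(n)\ge c$ for all $n\le T$. Combining this with (a) and Theorem~\ref{thm-NUE}, we obtain an exact criterion for uniformity.

\begin{cor}
A family of towers with common constants $\theta,K$ satisfies $\sup D(n)\to0$ if and only if $\sup T<\infty$ and $\sup r(n)\to0$. \qed
\end{cor}

It is natural to expect that $\log(1/D(n))$ is comparable to $\Lambda(n)$ for all towers. This is false, and the logarithm in (b) is the correct loss.

\begin{prop}\label{prop-example}
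For any fixed $\theta$ and $K$, there are towers with $r(0)\ge\frac12$, and corresponding times $n$, along which $\Lambda(n)\to\infty$ and $D(n)\le e^{-c\Lambda(n)\log\Lambda(n)}$.
\end{prop}

\paragraph{Subexponential tails}
Under a mild condition on the tail bound, no rescaling of time is needed in the tail term.

\begin{thm}\label{thm-sharp}
Let $\gamma\in(0,1)$ and $N\ge T$. Let $\omega:[N,\infty)\to[0,\infty)$ be nondecreasing and unbounded, with $\omega(x)/x^\gamma$ nonincreasing. If $r(x)\le e^{-\omega(x)}$ for $x\ge N$, then
\[
D(n)\le C_\gamma\bigl(e^{-\omega(n)}+e^{-n/(C_\gamma N)}\bigr)\quad\text{for }n\ge N,
\]
where $C_\gamma$ depends only on $\gamma$, $\theta$ and $K$.
\end{thm}

For the tails considered in~\cite{KKM}, the results read as follows.

\begin{cor}\label{cor-tails}
(a) Suppose that $\mu(\tau\ge n)\le C_\tau n^{-\beta}$ with $\beta>1$. Define $N_0$ by $N_0^{\beta-1}=C_\tau/((\beta-1)\bar\tau)$. Then for $n\ge1$,
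\[
D(n)\le C\bigl((N_0/n)^{\beta-1}+e^{-cn/(T+N_0)}\bigr).
\]
(b) Suppose that $\mu(\tau\ge n)\le C_\tau e^{-An^\gamma}$ with $\gamma\in(0,1)$. There is $N_0$, depending only on $C_\tau$, $A$ and $\gamma$, such that for $n\ge N_0$,
\[
D(n)\le C_\gamma\bigl(C_\tau A^{-1}n^{1-\gamma}e^{-An^\gamma}+e^{-n/(C_\gamma(T+N_0))}\bigr).
\]
(c) Suppose that $\mu(\tau\ge n)\le C_\tau e^{-An}$. Then $D(n)\le Ce^{-cn/(T+N_0)}$ for $n\ge1$, where $N_0=A^{-1}\max\{1,\log(C_\tau/A)\}$.
\end{cor}

By Theorem~\ref{thm-two}(a), the first terms in (a) and (b) have the optimal order in $n$. Finally, $T$ is controlled by the aperiodicity data of~\cite{KKM}.

\begin{prop}\label{prop-T}
Suppose that $\gcd\{I_k\}=1$ and $\mu(\tau=I_k)\ge\delta$ for all $k$. Let $N\ge\max I_k$ be an integer with $r(N)\le\frac1{20}$. Then $T\le C_0N^3/\delta$, with $C_0$ an absolute constant. For every $N\ge8$ and $\delta\le\frac12$, there is such a return time with $T\ge(N-1)^3/(8\pi^2\delta)$.
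\end{prop}

\begin{rmk}
If $\gcd\{\tau(a)\}=d>1$, then $f^d$ acts on each set $\{\ell\equiv j\bmod d\}$ as a tower with return time $\tau/d$, and the results apply to these towers. We have made no attempt to optimise the dependence of constants on $\theta$ and $K$.
\end{rmk}

\subsection{Nonuniformly hyperbolic transformations}

Give $\alpha^\Z$ the shift-invariant measure under which $(a_i)_{i\ge0}$ is distributed as the $F$-itinerary of a $\mu$-random point. Let $\hat f:\hat\Delta\to\hat\Delta$ be the invertible tower over the shift with return time $\tau(a_0)$, and let $\hat\mu_\Delta$ be its invariant probability measure. For $v:\hat\Delta\to\R$, let $\|v\|_\theta$ be $|v|_\infty$ plus the supremum of $\theta^{-k}|v(p)-v(p')|$ over $k\ge0$ and points $p,p'$ on the same level whose symbols $a_i$ agree for $|i|<k$.

\begin{thm}\label{thm-NUH}
For all $v,w:\hat\Delta\to\R$ and $n\ge0$,
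\[
\Bigl|\int v\;w\circ\hat f^n\,d\hat\mu_\Delta-\int v\,d\hat\mu_\Delta\int w\,d\hat\mu_\Delta\Bigr|\le C\,\bP(H\ge n)\|v\|_\theta\|w\|_\theta.
\]
\end{thm}

All the upper bounds for $D(n)$ above are proved as bounds for $\bP(H\ge n)$, so they hold for these correlations too.

\begin{rmk}
Theorem~\ref{thm-NUH} applies to the transformations in~\cite[Subsection~2.3]{KKM}. Let $K_0$, $\rho_0$ be the constants there. By~\cite[(5.1)]{KKM}, two full orbits on the same level whose symbols agree for $|i|<k$ project to points of the manifold at distance $O(K_0\rho_0^{k-1})$. Hence $\eta$-H\"older observables lift to $\hat\Delta$ with controlled norm, once $\theta$ is increased to be at least $\rho_0^\eta$.
\end{rmk}

\section{Proof of the upper bounds}
\label{sec-upper}

\subsection{Outline of the proof}

We split off a fraction $\xi$ of the mass at each visit to $\Delta_0$. The flux $x_n$ of $L^n\phi$ through $\Delta_0$ then solves a scalar renewal equation. Instead of coupling two renewal processes, we cut $x$ off to a window of time and apply Plancherel's theorem, using~\eqref{eq-T}. The error made by the cutoff involves only the size of $x$ on nearby and earlier windows, with small total weight. The resulting inequality has $\bP(H\ge n)$ as a supersolution.

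\subsection{Regeneration}
\label{sec-regen}

Let $\cC_Y$ be the cone of functions $\psi:Y\to[0,\infty)$ with $\psi(y)\le\exp(R\theta^{s(y,y')})\psi(y')$ for all $y,y'$. Such functions lie between $e^{-R}\int\psi\,d\mu$ and $e^R\int\psi\,d\mu$. Let $\cC$ be the cone of bounded nonnegative functions on $\Delta$ that satisfy the same inequality within each level. Write $\langle\phi\rangle=\int_Y\phi(y,0)\,d\mu$, and define
\[
Q_a\psi=P(1_a\psi)-\xi\int_a\psi\,d\mu,\qquad L_0\phi=L\phi-\xi\langle L\phi\rangle1_{\Delta_0},\qquad\Phi_j=L_0^j1_{\Delta_0}.
\]
We recall two facts from~\cite[Propositions~3.1 and~3.2]{KKM}, with Lipschitz constants taken in the metric $\theta^s$. If $\log\psi$ is $R$-Lipschitz on $a$, then $\log P(1_a\psi)$ is $(K+\theta R)$-Lipschitz. If $\log\psi$ is $(K+\theta R)$-Lipschitz on $Y$, then $\psi-\xi\int\psi\,d\mu$ is positive, and its logarithm has Lipschitz constant at most $(K+\theta R)/(1-\xi e^R)=R$. It follows that $Q_a\cC_Y\subset\cC_Y$ and $L_0\cC\subset\cC$.

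Define a random sequence $a_1,a_2,\dots$ in $\alpha$ by
\[
\bP(a_1,\dots,a_{k+1})=(1-\xi)^{-k}\int_{a_{k+1}}Q_{a_k}\cdots Q_{a_1}1\,d\mu.
\]
This is consistent because $\int Q_a\psi\,d\mu=(1-\xi)\int_a\psi\,d\mu$. It is stationary with marginal $\mu$ because $\sum_aQ_a1=1-\xi$. Since $Q_a$ preserves $\cC_Y$,
\begin{equation}\label{eq-cond}
\bP(a_{k+1}=a\mid a_1,\dots,a_k)\le e^R\mu(a).
\end{equation}
Let $S_k=\tau(a_1)+\dots+\tau(a_k)$, and let $J\ge1$ be independent of the sequence, with $\bP(J>k)=(1-\xi)^k$. Set
\[
h=S_J,\quad\bar h=\bE h=\bar\tau/\xi,\quad p_j=\bP(h=j),\quad q_j=\bP(h>j),\quad\pi_j=q_j/\bar h,
\]
and let $V$ have law $(\pi_j)_{j\ge0}$. Below, $X$ is independent of these variables.

\begin{prop}\label{prop-h}
(a) $\xi\int\Phi_j\,d\mu_\Delta=\pi_j$.

\noindent(b) $\xi\,\bP(X=j)\le\pi_j\le e^R\,\bP(S_{J-1}+X=j)$.

\noindent(c) $\frac13\xi^2|1-\chi(u)|\le|1-\bE e^{iuh}|\le3\xi^{-2}|1-\chi(u)|$.
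\end{prop}

\begin{proof}
We have $q_j=\sum_{k\ge0}(1-\xi)^k\bP(S_k\le j<S_{k+1})$. On the other hand, $\Phi_j(\cdot,\ell)$ is the sum of $Q_{a_k}\cdots Q_{a_1}1$ over all words, including the empty one, with $\tau(a_1)+\dots+\tau(a_k)=j-\ell$. Integrating over $\{\tau>\ell\}$ and summing over $\ell$ gives $\bar\tau\int\Phi_j\,d\mu_\Delta=q_j$, which is (a). The term $k=0$ in the formula for $q_j$ gives the first inequality in (b), and~\eqref{eq-cond} gives the second.

For $|z_i|=1$, we have $|1-\prod z_i-\sum(1-z_i)|\le\sum_{i<j}|1-z_i||1-z_j|$. Take $z_j=e^{iu\tau(a_j)}$, $j\le J$. Since $\bE|1-z_j|^2=2\Re(1-\chi(u))$ and $\bE\binom J2\le\xi^{-2}$, the Cauchy--Schwarz inequality yields
\[
\bigl|1-\bE e^{iuh}-\xi^{-1}(1-\chi(u))\bigr|\le2\xi^{-2}\Re(1-\chi(u)).
\]
The event $J=1$ shows that $\xi\Re(1-\chi(u))\le\Re(1-\bE e^{iuh})$. Part (c) follows from these two inequalities.
\end{proof}

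By induction, for bounded $\phi$,
\begin{equation}\label{eq-duh}
L^n\phi=L_0^n\phi+\xi\sum_{k=1}^n\langle L^k\phi\rangle\Phi_{n-k},
\end{equation}
and integrating,
\begin{equation}\label{eq-mass}
\int\phi\,d\mu_\Delta=\int L_0^n\phi\,d\mu_\Delta+\sum_{k=1}^n\langle L^k\phi\rangle\pi_{n-k}.
\end{equation}
The case $\phi=1$ gives
\begin{equation}\label{eq-one}
\xi\sum_{j\ge0}\Phi_j\le1,\qquad\int L_0^n1\,d\mu_\Delta=\bP(V\ge n).
\end{equation}

\subsection{The renewal equation}
\label{sec-renewal}

Fix a real $\phi$ of mean zero with $\|\phi\|_\theta\le\frac23$. Since $R\ge2$, we have $1\pm\phi\in\cC$, and hence $|L_0^n\phi|\le L_0^n1$. Let $x_k=\langle L^k\phi\rangle$ for $k\ge1$ and $x_k=0$ for $k\le0$, so $|x_k|\le1$. Define
\[
\Xi_n=L_0^n1+\xi\sum_{k=1}^n|x_k|\Phi_{n-k}\in\cC,\qquad d_n=\int\Xi_n\,d\mu_\Delta=\bP(V\ge n)+\bE|x_{n-V}|.
\]

\begin{prop}\label{prop-x}
(a) $|L^n\phi|\le\Xi_n$, and $d_n$ is nonincreasing.

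\noindent(b) $|(\pi*x)_n|\le\bP(V\ge n)$ and $|x_n-(p*x)_n|\le\bP(h\ge n)$ for $n\ge1$.
\end{prop}

\begin{proof}
The first claim follows from~\eqref{eq-duh}. It implies $|x_n|\le\langle L\Xi_{n-1}\rangle$, so $\Xi_n=L_0\Xi_{n-1}+\xi|x_n|1_{\Delta_0}\le L\Xi_{n-1}$. This proves (a).

By~\eqref{eq-mass}, $(\pi*x)_n=-\int L_0^n\phi\,d\mu_\Delta$, which gives the first bound in (b). Next,
\[
x_n-(p*x)_n=\bar h\{(\pi*x)_n-(\pi*x)_{n-1}\}=\langle LL_0^{n-1}\phi\rangle.
\]
Its modulus is at most $\langle LL_0^{n-1}1\rangle=\bar h\int(L_0^{n-1}1-L_0^n1)\,d\mu_\Delta=q_{n-1}$.
\end{proof}

Let $W\ge1$ be an integer. Put $\cE(n)=1$ for $n\le0$, and
\[
\cE(n)=\sup_{n'\ge n}\Bigl(\frac1W\sum_{n'\le k<n'+W}x_k^2\Bigr)^{1/2}\quad\text{for }n\ge1.
\]
Then $\cE$ is nonincreasing. The next lemma is the main step.

\begin{lemma}\label{lem-local}
Let $\iota(j)=\min\{1,j/W\}$. For $n\ge2W$,
\[
\cE(n)\le30\xi^{-3}\,\bE\bigl[(\iota(V)+T/W)\,\cE(n-2W-V)\bigr].
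\]
\end{lemma}

\begin{proof}
By~\eqref{eq-T} and Proposition~\ref{prop-h}(c), $|1-\bE e^{iuh}|\ge\frac16\xi^3\bar h\min\{|u|,1/T\}$. Also $1-\bE e^{iuh}=\bar h(1-e^{iu})\bE e^{iuV}$. Hence at each $u\in[-\pi,\pi]$, at least one of $|\bE e^{iuV}|$ and $(T/\bar h)|1-\bE e^{iuh}|$ is at least $\xi^3/6$. By Plancherel's theorem,
\begin{equation}\label{eq-planch}
\tfrac16\xi^3\|v\|\le\|\pi*v\|+(T/\bar h)\|v-p*v\|\quad\text{for }v\in\ell^2(\Z),
\end{equation}
where $\|\cdot\|$ is the $\ell^2$ norm.

Choose a $(1/W)$-Lipschitz function $w:\Z\to[0,1]$ equal to $1$ on $[n,n+W)$ and supported in $[n-W,n+2W)$. For $j\ge0$, the sequence $k\mapsto(w_k-w_{k+j})x_k$ is bounded by $\iota(j)|x_k|$. It is supported in six intervals of length $W$, all contained in $[n-W-j,\infty)$. Its norm is therefore at most $\sqrt{6W}\,\iota(j)\,\cE(n-W-j)$. Let $(Z,\nu)$ be either $(V,\pi)$ or $(h,p)$. Summing over $j$ with weights $\nu_j$,
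\[
\|\nu*(wx)-w\cdot(\nu*x)\|\le\sqrt{6W}\,M_Z,\qquad M_Z=\bE[\iota(Z)\,\cE(n-W-Z)].
\]
Since $n\ge2W$, we have $\bP(Z\ge n-W)\le M_Z$. Thus Proposition~\ref{prop-x}(b) gives $\|w\cdot(\pi*x)\|\le\sqrt{3W}M_V$ and $\|w\cdot(x-p*x)\|\le\sqrt{3W}M_h$. Taking $v=wx$ in~\eqref{eq-planch} and using $\sqrt6+\sqrt3<5$,
\[
\Bigl(\frac1W\sum_{n\le k<n+W}x_k^2\Bigr)^{1/2}\le30\xi^{-3}\bigl(M_V+(T/\bar h)M_h\bigr).
\]
There are $W\iota(h)$ integers $j\in[0,h)$ with $j+W\ge h$, so
\[
WM_h\le\bE\sum_{0\le j<h}\cE(n-2W-j)=\bar h\,\bE\,\cE(n-2W-V).
\]
This bounds the window at $n$ by the right-hand side in the lemma. That expression is nonincreasing in $n$, so it bounds $\cE(n)$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-NUE}}
\label{sec-main}

Given a nonincreasing function $g:\Z\to(0,1]$ and a random nonnegative integer $Z$, define
\[
[Z]=\sup_{n\in\Z}\ \bE g(n-Z)/g(n).
\]
This quantity has two properties.
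\begin{itemize}
\item[(W1)] If $[Z']\le b$ conditionally on $Z$, then $[Z+Z']\le b[Z]$.
\item[(W2)] If $\bP(Z'>j)\le b\,\bP(Z>j)$ for all $j\ge0$, then $[Z']-1\le b([Z]-1)$.
\end{itemize}
The first is immediate. The second follows from the identity
$\bE g(n-Z)-g(n)=\sum_{j\ge0}\bP(Z>j)\{g(n-j-1)-g(n-j)\}$.

\begin{prop}\label{prop-weight}
If $[X+\lceil\bar\tau\rceil]\le1+\eta$ with $\eta\le\xi^2$, then $[S_k]\le(1+\eta/\xi)^k$ and $[V]\le1+\eta/\xi^3$.
\end{prop}

\begin{proof}
Let $b=\lceil\bar\tau\rceil$. Since $\bP(X=j)$ is nonincreasing, $\bP(X+b>j)\ge b\,\bP(X=j)\ge\mu(\tau>j)$ for $j\ge b$. For $j<b$ the left-hand side is $1$. Put $y=\eta/(2\xi)$, so that $e^R\eta\le y\le\xi/2$. By~\eqref{eq-cond}, (W2) and (W1), $[S_k]\le(1+y)^k$. By Proposition~\ref{prop-h}(b) and (W2),
\[
[V]-1\le e^R\bigl(\bE(1+y)^J-1\bigr)=\frac{e^Ry}{\xi-(1-\xi)y}\le\frac\eta{\xi^3},
\]
as required.
\end{proof}

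\begin{pfof}{Theorem~\ref{thm-NUE}}
Take $g(n)=\bP(H\ge n)$. Restricting to the event $G>1$ gives $g(n)\ge(1+\varrho)^{-1}\bE g(n-T-X)$, that is, $[T+X]\le1+\varrho$. As $\lceil\bar\tau\rceil\le4T$, Proposition~\ref{prop-weight} applies with $\eta=5\varrho$. Hence $[V]\le1+5\varrho\xi^{-3}$.

Let $A=\lceil240\xi^{-3}\rceil$, let $M$ be the largest integer with $\bP(V\ge M)\ge1/A$, and set $W=A(M+T)$. Then
\[
\bE\,\iota(V)+T/W\le\bP(V>M)+(M+T)/W\le2/A\le\xi^3/120.
\]
By (W2), $[M]\le1+5A\varrho\xi^{-3}$. By (W1), $\log[W]\le A(5A\varrho\xi^{-3}+\varrho)\le6\cdot241^2\cdot10^{-7}$, so $[W]\le1.04$.

We claim that $\cE\le2g$. For $n<2W$ we have $\cE(n)\le1=g(n-2W)\le[W]^2g(n)$. For $n\ge2W$, apply Lemma~\ref{lem-local} and induction. Writing $n'=n-2W$ and using $\iota(V)+T/W\le2$,
\begin{align*}
\cE(n)&\le60\xi^{-3}\bigl\{g(n')\,\bE(\iota(V)+T/W)+2\,\bE(g(n'-V)-g(n'))\bigr\}\\
&\le2[W]^2\bigl(\tfrac14+300\varrho\xi^{-6}\bigr)g(n)\le2g(n).
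\end{align*}
This proves the claim.

Now average $d_k$ over $n\le k<n+W$, where $n\ge0$. By monotonicity and the Cauchy--Schwarz inequality,
\[
d_{n+W}\le\bP(V\ge n)+\bE\,\cE(n-V)\le2\,\bE\,\cE(n-V)\le4[V][W]\,g(n+W).
\]
For $n<W$, $d_n\le1\le[W]g(n)$. Altogether,
\begin{equation}\label{eq-d}
d_n\le5\,\bP(H\ge n)\quad\text{for all }n\ge0.
\end{equation}
The theorem follows from Proposition~\ref{prop-x}(a) and the normalisation $\|\phi\|_\theta\le\frac23$.
\end{pfof}

\subsection{Tail estimates}
\label{sec-tails}

We write $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$.

\begin{pfof}{the upper bounds in Theorem~\ref{thm-two}}
Let $u\ge0$ be an integer and $0\le t\le1/T$, and suppose that $r(j)\le e^{1-tj}$ for $0\le j\le u$. Then $\bP(X\wedge u>x)\le e^{2-tx}$ for all real $x\ge0$. For a small enough $c_0=c_0(\varrho)\in(0,1)$,
\[
\bE e^{c_0t(T+X\wedge u)}\le e^{c_0}\bigl(1+e^2c_0/(1-c_0)\bigr)\le1+\varrho/2.
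\]
Either $X_i>u$ for some $i\le G$, or $H=\sum_{i\le G}(T+X_i\wedge u)$. By Markov's inequality,
\[
\bP(H\ge n)\le r(u)\,\bE G+e^{-c_0tn}\,\bE(1+\varrho/2)^G\le C\bigl(r(u)+e^{-c_0tn}\bigr).
\]
For (a), take $u=\lfloor c_0n\rfloor$ and $t=\Lambda(c_0n)/(c_0n)$, and note that $r(u)\le e^{2-\Lambda(c_0n)}$. The last inequality in (a) holds because $\Lambda(x)/x$ is nonincreasing. For (c), take $u=\lfloor c_0n/B\rfloor$ and $t=\min\{1/T,(Bu)^{-1}\log(1/r(u))\}$, with $t=1/T$ if $u=0$. Then $e^{-c_0tn}\le e^{-c_0n/T}+r(u)$.
\end{pfof}

\begin{pfof}{Theorem~\ref{thm-sharp}}
In this proof, constants may also depend on $\gamma$. The function $\omega$ is continuous. We first assume that $\omega(N)\ge b$ for a large constant $b\ge1$.

Let $Z\ge N$ satisfy $\bP(Z>x)=e^{-\omega(x)}$ for $x\ge N$. Then $N+Z$ stochastically dominates $T+X$. Put $\gamma'=(1+\gamma)/2$ and
\[
t(x)=\min\{c_1/N,\ \gamma'\omega(x)/x\},\qquad x\ge N,
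\]
where $c_1\in(0,\frac12)$. For $t=t(x)$ and $N\le y\le x$, we have $ty\le\gamma'\omega(y)$. Hence $\omega(y)-ty\ge\frac12(1-\gamma')(b+ty)$, and
\[
\bE e^{t(Z\wedge x)}=e^{tN}+\int_N^xte^{ty-\omega(y)}\,dy\le e^{c_1}+\frac2{1-\gamma'}e^{-(1-\gamma')b/2}.
\]
Fix $c_1$ and $b$ so that $\bE e^{t(x)(N+Z\wedge x)}\le1+\varrho/2$ for all $x$. Replace the summands of $H$ by copies of $N+Z$, condition on a largest one, and apply Markov's inequality to the others. This gives
\[
\bP(H\ge n)\le\bE\bigl[G(1+\varrho/2)^G\bigr]\ \bE e^{-t(Z)(n-Z)_+}.
\]
We split the last expectation into three parts. The set where $t(x)=c_1/N$ is an interval $[N,x_1]$, and the event $Z\le x_1$ contributes at most $e^{-c_1n/N}\bE e^{t(x_1)(Z\wedge x_1)}\le2e^{-c_1n/N}$. The event $Z>n$ contributes at most $e^{-\omega(n)}$. Finally, if $x_1<Z\le n$, then
\[
\omega(n)-\omega(Z)\le\omega(Z)\{(n/Z)^\gamma-1\}\le\gamma\,\omega(Z)(n-Z)/Z=(\gamma/\gamma')\,t(Z)(n-Z).
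\]
On $\{Z>N\}$, the variable $\omega(Z)$ has density $e^{-v}$. So this part is at most
\[
\int_0^{\omega(n)}e^{-v-(\gamma'/\gamma)(\omega(n)-v)}\,dv\le\frac\gamma{\gamma'-\gamma}\,e^{-\omega(n)}.
\]
This proves the theorem when $\omega(N)\ge b$.

If $\omega(n)\le b$, there is nothing to prove. If $\omega(N)<b<\omega(n)$, apply the above with $N$ replaced by a point $N'\in(N,n)$ where $\omega(N')=b$. Since $\omega(n)\le b(n/N')^\gamma$, we have $e^{-c_1n/N'}\le C_\gamma e^{-\omega(n)}$.
\end{pfof}

\begin{pfof}{Corollary~\ref{cor-tails}}
In (a), $r(x)\le(N_0/x)^{\beta-1}$. Apply Theorem~\ref{thm-sharp} with $\omega(x)=(\beta-1)\log(x/N_0)$, exponent $\frac12$, and $N=T+e^2N_0$. The bound is trivial for $n<N$.

In (b), $r(x)\le C_\tau\int_x^\infty e^{-Ay^\gamma}\,dy=:e^{-\omega(x)}$. As $x\to\infty$, we have $e^{-\omega(x)}\sim C_\tau(A\gamma)^{-1}x^{1-\gamma}e^{-Ax^\gamma}$ and $x\omega'(x)/\omega(x)\to\gamma$. Thus Theorem~\ref{thm-sharp} applies with exponent $(1+\gamma)/2$ and $N=T+N_0$, for $N_0$ large.

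In (c), $r(j)\le\min\{1,C_\tau A^{-1}e^{-Aj}\}\le e^{1-j/N_0}$, so $\Lambda(n)\ge n/(T+N_0)$.
\end{pfof}

\begin{pfof}{Proposition~\ref{prop-T}}
If $|u|\le1/(10N)$, then $|1-\bE e^{iuX}|\le N|u|+2r(N)\le\frac15$, and~\eqref{eq-low} applies. For the remaining $u$, put $v=u/(2\pi)$ and let $n_k$ be an integer nearest to $I_kv$. Suppose that $|I_kv-n_k|<1/(2N)$ for all $k$. Then $|n_jI_k-n_kI_j|<1$, so the ratios $n_k/I_k$ coincide. Their common value is an integer since $\gcd\{I_k\}=1$, and so $|I_kv-n_k|\ge|v|$. In either case, $|I_kv-n_k|\ge1/(20\pi N)$ for some $k$. Hence $\Re(1-\chi(u))\ge8\delta/(20\pi N)^2$. Also $\frac{19}{20}\le\bP(X\le N)\le(N+1)/\bar\tau$, so $\bar\tau\le3N$. The upper bound follows.

For the lower bound, let $\tau=N-1$ with probability $\delta$ and $\tau=N$ otherwise. On the interval $[2\pi/N,2\pi/(N-1)]$, the real part of $\chi$ is positive and the imaginary part changes sign. At a point $u$ where $\chi(u)>0$, we have $|1-\chi(u)|\le1-|\chi(u)|^2\le\delta u^2<\frac12\bar\tau u$. By~\eqref{eq-T}, $T\ge\bar\tau/(2\delta u^2)$.
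\end{pfof}

\section{Proof of the lower bounds}
\label{sec-lower}

We show that if $D(n)$ is small at one time $n$, then a truncated generating function of $V$ has no zeros in a disk of radius greater than one. Complex analysis converts this into bounds for $r$ and $T$.

\subsection{Returns to $\Delta_0$}

Let $\kappa_n=\sum_{j=1}^n1_{\Delta_0}\circ f^j$.

\begin{prop}\label{prop-easy}
$D(n)\ge\frac18r(n)$ and $D(n)\ge\frac18r(0)\int\theta^{\kappa_n}\,d\mu_\Delta$.
\end{prop}

\begin{proof}
Let $O_0$ and $O_1$ be the unions of the even and of the odd levels. The measures of the levels are nonincreasing, so $\mu_\Delta(O_0)\ge\frac12$ and $\mu_\Delta(O_1)\ge\frac12r(0)$. The function $\phi=1_{O_0}-\mu_\Delta(O_0)$ has $\|\phi\|_\theta\le2$. Also $|L^n\phi|\ge\frac12$ on the levels $n+1,n+3,\dots$, whose total measure is at least $\frac12r(n)$. This proves the first bound.

Next let $\phi_i=\theta^{\kappa_n}1_{O_i}\circ f^n$. If $s(p,p')=k\ge1$, then either $\phi_i(p)=\phi_i(p')$, or $\kappa_n\ge k$ at both points. Hence $\|\phi_i-\int\phi_i\,d\mu_\Delta\|_\theta\le2$. Since $L^n\phi_i$ vanishes on $O_{1-i}$, we obtain $\mu_\Delta(O_{1-i})\int\phi_i\,d\mu_\Delta\le2D(n)$. Now use $\phi_0+\phi_1=\theta^{\kappa_n}$.
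\end{proof}

For the next two subsections, assume that $r(0)>0$ and
\begin{equation}\label{eq-hyp}
D(n)\le\tfrac18r(0)\eps,\qquad\eps=e^{-\sigma},\quad\sigma\ge\sigma_0,
\end{equation}
where $\sigma_0$ is a sufficiently large constant depending only on $\theta$ and $K$. By Proposition~\ref{prop-easy}, $r(n)\le\eps$ and $\int\theta^{\kappa_n}\,d\mu_\Delta\le\eps$.

Let $\vartheta=1-\xi e^{-R}\in(\frac12,1)$, let $b$ be the least integer with $\vartheta^b\le\theta$, and set
\[
N=(b+1)n,\qquad t_0=\sigma/(10N),\qquad t_1=t_0/\log\sigma.
\]
Since $\int\kappa_n\,d\mu_\Delta=n/\bar\tau$, Jensen's inequality gives $\theta^{n/\bar\tau}\le\eps$. Hence $\bar\tau\sigma\le N$ and $t_0\le\bar\tau t_0\le\frac1{10}$.

For $\psi\in\cC$, we have $L_0\psi\le\vartheta L\psi$ on $\Delta_0$ and $L_0\psi=L\psi$ elsewhere. By induction, $L_0^k1\le L^k(\vartheta^{\kappa_k})$. By~\eqref{eq-one} and H\"older's inequality,
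\[
\bP(V\ge bn)\le\int\prod_{i=0}^{b-1}\vartheta^{\kappa_n\circ f^{in}}\,d\mu_\Delta\le\int\vartheta^{b\kappa_n}\,d\mu_\Delta\le\eps.
\]
As $\pi_j$ is nonincreasing, it follows that
\begin{equation}\label{eq-piN}
\bP(V\ge N)\le\eps,\qquad\pi_N\le\eps/n,\qquad q_N\le C\eps.
\end{equation}

\subsection{A disk without zeros}

Define
\[
\Pi(z)=\sum_{j<N}\pi_jz^j,\qquad\Gamma(z)=1-\bE z^{h\wedge N}=\bar h(1-z)\Pi(z).
\]
Note that $\Pi(1)\ge\frac12$, and that $\Re\Gamma(z)>0$ for $|z|<1$.

\begin{lemma}\label{lem-zero}
$\Pi$ has no zeros in $|z|\le e^{t_0}$.
\end{lemma}

\begin{proof}
Suppose that $z$ is such a zero. Then $1\le|z|^N\le\eps^{-1/10}$. Let
\[
\phi=\xi\sum_{j<N}z^j\Phi_j,\qquad x_k=\langle L^k\phi\rangle.
\]
Then $\int\phi\,d\mu_\Delta=\Pi(z)=0$. Since $\Phi_j\in\cC$, \eqref{eq-one} gives $\|\phi\|_\theta\le C|z|^N$. We have
\[
L\phi=L_0\phi+\xi x_1\Phi_0=z^{-1}\phi+\xi z^{N-1}\Phi_N+\xi(x_1-z^{-1})\Phi_0.
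\]
Integrating shows that $x_1-z^{-1}=-z^{N-1}q_N$. Thus $\phi$ is almost an eigenfunction:
\begin{equation}\label{eq-eig}
L\phi=z^{-1}\phi+\xi z^{N-1}(\Phi_N-q_N\Phi_0).
\end{equation}
For $\psi\in\cC$, sum~\eqref{eq-mass} over the times $1,\dots,3N$ and use $\Pi(1)\ge\frac12$ to obtain
\begin{equation}\label{eq-occ}
\sum_{k=1}^{2N}\langle L^k\psi\rangle\le6N\int\psi\,d\mu_\Delta.
\end{equation}
By~\eqref{eq-eig} and~\eqref{eq-occ}, $\sum_{k=1}^{2N}|x_{k+1}-z^{-1}x_k|\le12N\pi_N|z|^N$. With~\eqref{eq-piN}, this gives $|x_k-z^{-k}|\le C\eps|z|^N$ for $1\le k\le2N$. In particular $|x_k|\ge\frac12|z|^{-2N}$ for these $k$, so
\[
\frac N{2\bar\tau}|z|^{-2N}\le\frac1{\bar\tau}\sum_{k=N+1}^{2N}|x_k|\le\int|L^N\phi|\,\kappa_N\,d\mu_\Delta\le|L^N\phi|_2\,|\kappa_N|_2.
\]
By~\eqref{eq-occ} with $\psi=1_{\Delta_0}$, we have $|\kappa_N|_2^2\le(N/\bar\tau)(1+12N/\bar\tau)\le13(N/\bar\tau)^2$. By~\eqref{eq-hyp}, applied to the real and imaginary parts of $\phi$, we have $|L^N\phi|_2^2\le|\phi|_\infty|L^n\phi|_1\le C\eps|z|^{2N}$. Hence $1\le C\eps^{1/2}|z|^{3N}\le C\eps^{1/5}$, which is false for $\sigma_0$ large.
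\end{proof}

\begin{lemma}\label{lem-circles}
$\Pi(e^{t_1})\le\exp(12e^2)$.
\end{lemma}

\begin{proof}
Let $A(z)=z\Pi'(z)/\Pi(z)=\sum_iz/(z-z_i)$, where the $z_i$ are the zeros of $\Pi$. There are fewer than $N$ of them. For $|z|\le e^{t_0}$, Lemma~\ref{lem-zero} gives $|z|<|z_i|$, so each term has real part at most $\frac12$. Hence $\Re A\le N/2$, and $U=A/(N-A)$ is holomorphic with $|U|\le1$ on this disk.

Since $\Gamma$ has positive real part on the open unit disk, $|\Gamma'/\Gamma|\le2/(1-|z|^2)$ there. Thus on the circle $|z|=e^{-t_1}$,
\[
|A|=\Bigl|\frac{z\Gamma'}\Gamma+\frac z{1-z}\Bigr|\le\frac{3|z|}{1-|z|}\le\frac3{t_1},\qquad|U|\le\frac6{t_1N}.
\]
Note that $t_1N=\sigma/(10\log\sigma)$ lies in $[12e^2,\sigma]$, and that $(t_0-t_1)/(t_0+t_1)\ge1-2/\log\sigma$. By Hadamard's three circles theorem, for $|z|\le e^{t_1}$,
\[
|U(z)|\le\Bigl(\frac6{t_1N}\Bigr)^{1-2/\log\sigma}\le\frac{6e^2}{t_1N}\le\frac12.
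\]
Therefore $|A|\le2N|U|\le12e^2/t_1$ on that disk. The lemma follows from $\log\Pi(e^{t_1})=\log\Pi(1)+\int_0^{t_1}A(e^y)\,dy$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-two}}

\begin{lemma}\label{lem-T}
Suppose that $t\in[t_1,t_0]$ and $\Pi(e^t)\le C$. Then $r(j)\le Ce^{-tj}$ for $j\le n$, and $T\le C/t$.
\end{lemma}

\begin{proof}
For $j\le N$, we have $\bP(V\ge j)\le e^{-tj}\Pi(e^t)+\eps\le Ce^{-tj}$. The first claim now follows from Proposition~\ref{prop-h}(b). Consequently
\[
|1-\bE e^{iuX}|\le|u|\,\bE(X\wedge n)+2r(n)\le C|u|/t+2\eps.
\]
By~\eqref{eq-low}, there is a constant $c_1>0$ such that $|1-\chi(u)|\ge\frac12\bar\tau|u|$ for $|u|\le c_1t$. It remains to find a constant $\eta>0$ such that $|1-\chi(u)|>\eta\bar\tau t$ for $c_1t\le|u|\le\pi$.

Suppose that this fails at $u$. Write $h'=h\wedge N$ and $\Theta(w)=\Gamma(e^w)=1-\bE e^{wh'}$. For $\sigma_0$ large we have $tn\ge1$, so $q_N\le\eps\bar ht$ by~\eqref{eq-piN}. By Proposition~\ref{prop-h}(c),
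\[
|\Theta(iu)|\le C(\eta+\eps)\bar ht.
\]
Since $x^2e^{x/2}\le C(e^x-1)$ for $x\ge0$,
\[
\bE(h'^2e^{th'/2})\le Ct^{-2}\,\bE(e^{th'}-1)=Ct^{-2}\bar h(e^t-1)\Pi(e^t)\le C\bar h/t.
\]
In particular $|\Theta''(w)|\le C\bar h/t$ for $\Re w\le t/2$. Also $\bE h'=\bar h\Pi(1)\ge\bar h/2$ and $\bE|1-e^{iuh'}|^2\le2|\Theta(iu)|$. By the Cauchy--Schwarz inequality,
\[
|\Theta'(iu)|=|\bE(h'e^{iuh'})|\ge\bar h/2-C\bar h(\eta+\eps)^{1/2}\ge\bar h/4,
\]
provided $\eta$ and $\eps$ are small. On the circle $|w-iu|=c_2t$, where $c_2<\min\{c_1,\frac12\}$,
\[
|\Theta(w)-\Theta'(iu)(w-iu)|\le C(\eta+\eps+c_2^2)\bar ht.
\]
Choose $c_2$, and then $\eta$ and $\sigma_0$, so that this is less than $\frac14c_2\bar ht$. By Rouch\'e's theorem, $\Theta$ has a zero $w$ inside the circle. Since $c_2t<|u|\le\pi$, we have $e^w\ne1$. Hence $\Pi(e^w)=0$, contradicting Lemma~\ref{lem-zero}.
\end{proof}

\begin{pfof}{the lower bounds in Theorem~\ref{thm-two}}
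The bound $D(n)\ge\frac18r(n)$ is in Proposition~\ref{prop-easy}. For the others we may assume $r(0)>0$.

Suppose that~\eqref{eq-hyp} holds. By Lemmas~\ref{lem-circles} and~\ref{lem-T}, $T\le C/t_1$ and $r(j)\le\min\{1,Ce^{-t_1j}\}\le e^{1-ct_1j}$ for $j\le n$. Hence $\Lambda(n)\ge ct_1n\ge c\sigma/\log\sigma$, so $\sigma\le C\Lambda(n)\log(2+\Lambda(n))$. Thus~\eqref{eq-hyp} fails for all larger $\sigma\ge\sigma_0$, which proves (b).

Now suppose in addition that $r$ is $B$-regular. Since $r(n)\le\eps$, we have $r(j)\le e^{1-10t_0j/B}$ for all $j\le N$. Let $t=ct_0/B$, and use the weight $g(j)=e^{-t(j_+\wedge N)}$ in Subsection~\ref{sec-main}. For this weight, $[Z]=\bE e^{t(Z\wedge N)}$. As $\bar\tau t_0\le1$, we have $[X+\lceil\bar\tau\rceil]\le1+\xi^2$ if $c$ is small. By Proposition~\ref{prop-weight}, $\Pi(e^t)\le[V]\le C$. Lemma~\ref{lem-T}, applied to $\max\{t,t_1\}$, gives $T\le CB/t_0$. Hence $\sigma\le CBn/T$, and (c) follows as before.
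\end{pfof}

\subsection{Proof of Proposition~\ref{prop-example}}

The idea is to make the generating function of $X$ an exponential, so that it has no zeros at all. Let $k$ be large and $N=9^k$, and define
\[
\Omega(z)=\sum_{j\ge0}\Omega_jz^j=\exp\Bigl(\frac12\sum_{j=1}^N\frac{z^j-1}j\Bigr).
\]
This is the generating function of a compound Poisson law, and every $\Omega_j$ is positive. Put $\Omega_j=0$ for $j<0$. Differentiation gives $j\Omega_j=\frac12(\Omega_{j-1}+\dots+\Omega_{j-N})$, so
\[
(j+1)(\Omega_{j+1}-\Omega_j)=-\tfrac12(\Omega_j+\Omega_{j-N})<0.
\]
Hence $\mu(\tau>j)=\Omega_j/\Omega_0$ defines an aperiodic law. Let $F$ be the Bernoulli shift with this marginal, and let $\tau$ be the first coordinate. Then~\eqref{eq-dist} holds, $\bE z^X=\Omega(z)$, and $\bar\tau=1/\Omega_0\le2\cdot3^k$. For large $k$, $r(0)=1-\Omega_0\ge\frac12$. Moreover
\[
r(N/2)\ge1-\exp\Bigl(-\frac12\sum_{N/2<j\le N}\frac1j\Bigr)\ge1-e^{-1/4}.
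\]
At time $n=kN$, it follows that $\Lambda(n)\le Ck$.

Define $t$ by $e^{tN}=k$, and give power series the algebra norm $\|\sum c_jz^j\|=\sum|c_j|e^{tj}$. Since $(e^{tj}-1)/j\le(k-1)/N$ for $j\le N$,
\[
\|\Omega\|=\Omega(e^t)\le e^{k/2},\qquad\|1/\Omega\|\le\exp\Bigl(\frac12\sum_{j=1}^N\frac{e^{tj}+1}j\Bigr)\le e^{Ck}.
\]
The generating function $\varphi$ of $\tau$ satisfies
\[
\|\varphi\|-1=\bar\tau(e^t-1)\Omega(e^t)\le C\,3^{-k}e^{k/2}\log k\to0.
\]
So $(1-\xi)\|\varphi\|\le1-\xi/2$ for large $k$. In this example the sequence $(a_i)$ of Subsection~\ref{sec-regen} is independent, and therefore
\[
\pi(z):=\bE z^V=\frac{\xi\,\Omega(z)}{1-(1-\xi)\varphi(z)}.
\]
Hence $\|\pi\|\le e^{Ck}$ and $\|1/\pi\|\le e^{Ck}$. In particular $\bP(V\ge j)\le e^{Ck-tj}$. By Proposition~\ref{prop-x}(b), $|x_j|\le e^{Ck-tj}$, and so $d_j\le e^{Ck-tj}$, for every $\phi$ as in Subsection~\ref{sec-renewal}. Taking $j=n$ gives $D(n)\le e^{Ck}k^{-k}$. By Theorem~\ref{thm-two}(b), $\Lambda(n)\to\infty$. Since $\Lambda(n)\le Ck$, the proposition follows. \qed

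\section{Proof for nonuniformly hyperbolic transformations}
\label{sec-NUH}

We prove Theorem~\ref{thm-NUH}. As in~\cite[Section~5]{KKM}, observables are approximated in terms of the number of returns to the base. We keep the time of these returns random, which avoids losing a constant factor in $n$.

Let $\cF_k$ be the $\sigma$-algebra on $\hat\Delta$ generated by the level and the symbols $a_i$, $i\ge-k$. We identify $\cF_0$-measurable functions with functions on $\Delta$. We may assume that $v$ has mean zero. Let $\phi=\bE(v\mid\cF_0)$. Given that the future is $y$, the conditional probability of $(a_{-k},\dots,a_{-1})$ is the inverse Jacobian of $F^k$ at the corresponding preimage of $y$. By~\eqref{eq-dist}, the conditional laws of the past given $y$ and given $y'$ have ratio at most $\exp(R\theta^{s(y,y')})$. Hence $\|\phi\|_\theta\le C\|v\|_\theta$. After scaling, we may suppose that $|v|_\infty\le1$, $\|\phi\|_\theta\le\frac23$ and $\|w\|_\theta\le1$.

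Let $g(n)=\bP(H\ge n)$. Define $\beta_i=\sup_{\Delta_0}|L^i\phi|$ for $i\ge0$, and $\beta_i=1$ for $i<0$. For $\ell\le i$, we have $\Xi_i(y,\ell)=\Xi_{i-\ell}(y,0)\ge e^{-R}\beta_{i-\ell}$, because $\Xi_{i-\ell}\in\cC$ dominates $|L^{i-\ell}\phi|$. For $\ell>i$, we have $\Xi_i(y,\ell)=1$. By~\eqref{eq-d},
\begin{equation}\label{eq-beta}
\bE\beta_{i-X}\le5e^Rg(i)\quad\text{for all }i\in\Z.
\end{equation}

Write $w=\sum_{k\ge0}w_k$, where $w_0=\bE(w\mid\cF_0)$ and $w_k=\bE(w\mid\cF_k)-\bE(w\mid\cF_{k-1})$. Then $|w_k|\le2\theta^k$. Let $\tau_k=\sum_{i<k}\tau\circ F^i$. Splitting according to the value $j$ of $\ell+\tau(a_{-1})+\dots+\tau(a_{-k})$, we obtain
\[
w_k=\sum_{j\ge0}w_{k,j}\circ\hat f^{-j}.
\]
Here $w_{k,j}$ is $\cF_0$-measurable, bounded by $2\theta^k$, and supported on the part of $\Delta_0$ where $\tau_k\le j<\tau_{k+1}$. For $j\le n$,
\[
\int v\;w_{k,j}\circ\hat f^{n-j}\,d\hat\mu_\Delta=\int L^{n-j}\phi\;w_{k,j}\,d\mu_\Delta.
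\]
For $j>n$, the left-hand side has modulus at most $|w_{k,j}|_1$. Thus in all cases its modulus is at most $2\theta^k\beta_{n-j}\,\bar\tau^{-1}\mu(\tau_k\le j<\tau_{k+1})$.

The $F$-itinerary of a $\mu$-random point also satisfies~\eqref{eq-cond}, because $\psi\mapsto P(1_a\psi)$ preserves $\cC_Y$. Consequently $\bar\tau^{-1}\mu(\tau_k\le j<\tau_{k+1})\le e^R\,\bP(\tau_k+X=j)$, with $X$ independent of $\tau_k$. For the same reason, the proof of Proposition~\ref{prop-weight} gives $[\tau_k]\le(1+5\varrho/\xi)^k$. Using~\eqref{eq-beta},
\[
\Bigl|\int v\;w\circ\hat f^n\,d\hat\mu_\Delta\Bigr|\le2e^R\sum_{k\ge0}\theta^k\,\bE\beta_{n-\tau_k-X}\le10e^{2R}g(n)\sum_{k\ge0}\theta^k(1+5\varrho/\xi)^k.
\]
The series converges since $5\varrho/\xi\le(1-\theta)/2$. This completes the proof. \qed

\end{document}
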